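\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the topology and approximation theorem\\ for weak $G$-bundles in the supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sil proved that a principal bundle with a connection of critical vanishing Morrey-Sobolev regularity becomes a continuous bundle in Coulomb gauges, that this determines a topological isomorphism class, and that the pair can be approximated strongly by smooth pairs. We give a short proof of this theorem. The Coulomb gauges are obtained directly at the critical regularity from the contraction principle, using only scalar elliptic estimates, and all the approximating bundles come from a single smooth cocycle. The argument also shows that the topological class does not depend on the connection.
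\end{abstract}

\noindent\textbf{Keywords:} Coulomb gauges, vanishing Morrey spaces, weak bundles, smooth approximation.

\smallskip
\noindent\textbf{MSC codes:} 58E15, 53C07, 46T10.

\tableofcontents

\section{Introduction and main results}
The following data are fixed once and for all:
\begin{itemize}
\item an integer $n\geq 3$, a real number $1<m\leq n/2$, and $\lambda:=n-2m$;
\item a compact Lie group $G\subset \mathbb{O}(N)$, with Lie algebra $\fg$;
\item a closed smooth Riemannian manifold $M^n$.
\end{itemize}

\subsection{Weak bundles and their topology}
The monotonicity formula for stationary Yang-Mills fields controls the curvature in a scale-invariant Morrey norm. This leads to bundles whose transition functions have two derivatives in $\mathrm{L}^{m,n-2m}$; see Meyer-Rivi\`ere \cite{MR} and Tao-Tian \cite{TT} for $m=2$. Such functions can be discontinuous, so it is not evident that the bundle has a topological type or that it is a limit of smooth bundles.

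For maps between manifolds, the corresponding questions were answered by Schoen-Uhlenbeck \cite{SU} in $W^{1,n}$ and by Brezis-Nirenberg \cite{BN} in $\mathrm{VMO}$. For bundles one must also preserve the cocycle condition. The critical case $m=n/2$ was studied by Shevchishin \cite{Sh}, Isobe \cite{Is} and Sil \cite{Sil1}. Sil \cite{Sil2} then treated the whole range $1<m\leq n/2$ in vanishing Morrey spaces.

\subsection{Main results}
Our purpose is to give a simpler proof of the main theorem of \cite{Sil2}, which is Theorem 1 there. The terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}[Sil]\label{thm:main}
Let $P=(\{U_\alpha\},\{g_{\alpha\beta}\})$ be a $\mathsf{W}^2\mathrm{VL}^{m,n-2m}$ principal $G$-bundle over $M^n$, and let $A$ be a $\mathsf{W}^1\mathrm{VL}^{m,n-2m}$ connection on $P$.
\begin{enumerate}[(i)]
\item The pair $(P,A)$ is equivalent, by $\mathsf{W}^2\mathrm{VL}^{m,n-2m}$ gauges, to a pair $(P_C,A_C)$ in which $P_C$ is a $C^0$ bundle and $A_C$ is a Coulomb connection of class $\mathsf{W}^1\mathrm{VL}^{m,n-2m}$. The $C^0$ isomorphism class $[P_C]_{C^0}$ is independent of all choices. It is invariant under gauge transformations of $(P,A)$ of class $W^{1,1}$, and in particular under those of class $\mathsf{W}^1\mathrm{VL}^{m,n-2m}$.
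\item There are smooth bundles $P^s=(\{U_\alpha\},\{g^s_{\alpha\beta}\})$ with smooth connections $A^s$, $s\in\mathbb{N}$, such that
\begin{enumerate}[(a)]
\item $g^s_{\alpha\beta}=(\sigma^s_\alpha)^{-1}g_{\alpha\beta}\sigma^s_\beta$ for some $\mathsf{W}^2\mathrm{VL}^{m,n-2m}$ gauges $\sigma^s$;
\item for all $\alpha,\beta$, as $s\to\infty$,
\begin{align*}
g^s_{\alpha\beta}&\to g_{\alpha\beta} &&\text{locally in }\mathsf{W}^2\mathrm{L}^{m,n-2m},\\
\big((\sigma^s_\alpha)^{-1}\big)^*A^s_\alpha&\to A_\alpha &&\text{locally in }\mathsf{W}^1\mathrm{L}^{m,n-2m}.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite[Theorem 1]{Sil2} the transition functions are taken in $\mathsf{W}^2\mathrm{VL}^{2m,n-2m}$. By H\"older's inequality, that class is contained in the one above.

It is left open in \cite[Section 4.1]{Sil2} whether $[P_C]_{C^0}$ depends on $A$, and whether it is the usual class of $P$ when $P$ is continuous. One of the lemmas in our proof answers both questions.

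\begin{theorem}\label{thm:indep}
The class $[P_C]_{C^0}$ in Theorem \ref{thm:main} depends only on $P$. Every $C^0$ bundle that is $\mathsf{W}^2\mathrm{VL}^{m,n-2m}$ gauge equivalent to $P$ belongs to it. In particular, $[P_C]_{C^0}=[P]_{C^0}$ if $P$ is continuous.
\end{theorem}

\subsection{Coulomb gauges without the continuity method}
The proof in \cite{Sil2} has three substantial parts, and we replace each of them.

\emph{Existence of Coulomb gauges.} Like \cite{MR,TT}, the paper \cite{Sil2} uses Uhlenbeck's continuity method \cite{Uh}. There this involves auxiliary subcritical spaces, the implicit function theorem, a Gaffney inequality in Morrey spaces, and a passage to the limit from smooth connections. The variational construction, for which see Schikorra \cite{Sch}, is much shorter but gives only $W^{1,2}$ estimates. We extend the Coulomb equation to matrix-valued maps and solve it by a contraction in $W^{1,2}$ on a ball of the critical Morrey space. One identity, \eqref{eq:key}, then shows both that the solution is $G$-valued and that it is a Coulomb gauge.

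Extending a geometric equation by the nearest point projection goes back to Eells-Sampson \cite{ES}. For the harmonic map flow, Koch-Lamm \cite{KL} and Wang \cite{Wa} combined such extensions with contractions in scale-invariant spaces. Here both the contraction and the return to $G$ follow from the Fefferman-Phong inequality, and we never need to know beforehand that the solution stays near $G$.

\emph{Continuity of the Coulomb bundle.} In the critical dimension this is due to Taubes \cite{Ta} and Rivi\`ere \cite{Ri}; see also \cite{Sh,Sil1}. We use the same equation for the transition functions. In place of the fixed point and bootstrap arguments of \cite{Sil2}, we use Morrey's comparison with a harmonic function.

\emph{Approximation.} The proof in \cite{Sil2} relies on a theorem which smooths subcritical cocycles with control of their norms. We need only the topological fact that a continuous bundle is isomorphic to a smooth one, since averaging gives the isomorphism the required regularity. The last step, in which one approximates the gauges and patches mollified connection forms, is taken from \cite{Sil2}.

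The analytic results we quote are scalar and linear: Adams' embedding, the Morrey estimate for the Dirichlet problem, and textbook facts. Our construction does not estimate $A_C$ by the curvature alone. That estimate is not part of Theorem \ref{thm:main}, but it is used for the compactness results of \cite{Sil2}, which we do not discuss.

\subsection{Organization of the article}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:prep} contains the local analysis, and Section \ref{sec:top} the averaging lemma. The two theorems are proved in Section \ref{sec:proofs}.

\section{Notations and preliminaries}\label{sec:prelim}
\subsection{Function spaces}
Let $p\in\{m,2m\}$. For a function $f$ on a ball $\Omega\subset\R^n$, extended by zero, put
\[
\Theta_p(f,r)=\sup_{x\in\R^n,\ 0<t<r}\Big(t^{-\lambda}\int_{B_t(x)}|f|^p\Big)^{1/p},\qquad
\|f\|_{p,\lambda}=\Theta_p(f,\infty),\qquad [f]_{p,\lambda}=\lim_{r\to0}\Theta_p(f,r).
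\]
The Morrey space $\mathrm{L}^{p,\lambda}$ is defined by $\|f\|_{p,\lambda}<\infty$. The vanishing Morrey space $\mathrm{VL}^{p,\lambda}$ is the closed subspace on which the seminorm $[\,\cdot\,]_{p,\lambda}$ is zero. It contains all bounded functions. The spaces $\mathsf{W}^l\mathrm{L}^{p,\lambda}$ and $\mathsf{W}^l\mathrm{VL}^{p,\lambda}$ consist of the functions whose derivatives of order at most $l$ lie in $\mathrm{L}^{p,\lambda}$ and $\mathrm{VL}^{p,\lambda}$ respectively. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|fg\|_{m,\lambda}\leq\|f\|_{2m,\lambda}\|g\|_{2m,\lambda},\qquad [fg]_{m,\lambda}\leq[f]_{2m,\lambda}[g]_{2m,\lambda}.
\end{equation}
We also use Adams' embedding
\begin{equation}\label{eq:adams}
\|f\|_{2m,\lambda}\leq C\|f\|_{\mathsf{W}^1\mathrm{L}^{m,\lambda}(\Omega)}.
\end{equation}
It holds because the Riesz potential $I_1$ maps $\mathrm{L}^{m,\lambda}$ boundedly into $\mathrm{L}^{2m,\lambda}$ \cite{Ad}, and $|f-\fint_\Omega f|\leq CI_1(\ind_\Omega|df|)$ in $\Omega$ \cite[Lemma 7.16]{GT}.

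Write $f_\epsilon$ for the standard mollification of $f$ at scale $\epsilon$. The next lemma is well known.

\begin{lemma}\label{lem:vanish}
Let $f\in\mathrm{L}^{p,\lambda}(\Omega)$.
\begin{enumerate}[(a)]
\item We have $\limsup_{\epsilon\to0}\|f-f_\epsilon\|_{p,\lambda}\leq2[f]_{p,\lambda}$.
\item If $[f]_{p,\lambda}=0$ and the functions $c_s$ are uniformly bounded and tend to $0$ in measure, then $\|c_sf\|_{p,\lambda}\to0$. In particular, $\|\ind_Df\|_{p,\lambda}\to0$ as the measure of $D$ tends to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every function $e$ satisfies $\|e\|_{p,\lambda}\leq\Theta_p(e,r)+r^{-\lambda/p}\|e\|_{L^p}$. Both $e=f-f_\epsilon$ and $e=c_sf$ tend to $0$ in $L^p$. In the first case $\Theta_p(e,r)\leq2\Theta_p(f,r)$ by Minkowski's inequality, and in the second $\Theta_p(e,r)\leq C\Theta_p(f,r)$. Pass to the limit with $r$ fixed, and then let $r\to0$.
\end{proof}

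For $U\subset M^n$ open, let $\cW^l(U)$ be the space of functions or forms that are \emph{locally} of class $\mathsf{W}^l\mathrm{VL}^{m,\lambda}$. Convergence in $\cW^l(U)$ means local convergence in the $\mathsf{W}^l\mathrm{L}^{m,\lambda}$ norm. These notions do not depend on coordinates. By Lemma \ref{lem:vanish}(a), mollifications converge in $\cW^l$. Hence, by \eqref{eq:adams}, $\cW^1$ embeds continuously into $\mathrm{VL}^{2m,\lambda}_{\mathrm{loc}}$.

\begin{lemma}\label{lem:calc}
Let $u_s\to u$ in $\cW^2(U)$, where the $u_s$ are vector-valued and locally uniformly bounded. Let $a_s\to a$ in $\cW^1(U)$ and let $\Phi$ be smooth. Then $\Phi(u_s)\to\Phi(u)$ in $\cW^2(U)$ and $\Phi(u_s)a_s\to\Phi(u)a$ in $\cW^1(U)$.
\end{lemma}
\begin{proof}
These maps and their relevant derivatives are sums of terms $c_sf_s$, where $c_s$ is a smooth function of $u_s$ and $f_s$ is one of
\[
1,\quad\partial u_s,\quad\partial^2u_s,\quad\partial u_s\,\partial u_s,\quad a_s,\quad\partial a_s,\quad a_s\,\partial u_s.
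\]
Locally, $f_s\to f$ in $\mathrm{VL}^{m,\lambda}$ by \eqref{eq:holder} and \eqref{eq:adams}, while $c_s\to c$ boundedly and in measure. So all terms lie in $\mathrm{VL}^{m,\lambda}$, and $c_sf_s-cf=c_s(f_s-f)+(c_s-c)f\to0$ by Lemma \ref{lem:vanish}(b).
\end{proof}

\subsection{\texorpdfstring{$G$}{G}-valued Morrey-Sobolev maps}
Let $E=\R^{N\times N}$, with the inner product $\langle X,Y\rangle=\operatorname{tr}(X^TY)$ and identity matrix $I$. Left and right multiplications by $G$ are isometries of $E$. Fix a small $\delta>0$ and a map $\Pi\in C_c^\infty(E;E)$ that agrees on $G_\delta=\{y:\dist(y,G)<\delta\}$ with the nearest point projection onto $G$. For $y\in G_\delta$ and $g,h\in G$,
\begin{equation}\label{eq:proj}
\Pi(gyh)=g\Pi(y)h,\qquad y-\Pi(y)\perp T_{\Pi(y)}G\supset\Pi'(y)E.
\end{equation}
Moreover, $\Pi'(g)$ is the orthogonal projection onto $T_gG=g\fg$.

Let $\cG(U)$ be the set of $G$-valued maps in $\cW^2(U)$. For a $\fg$-valued $1$-form $A$ and a $G$-valued map $u$, set
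\[
A^u=u^*A=u^{-1}du+u^{-1}Au.
\]
This form is again $\fg$-valued, and $(A^u)^w=A^{uw}$. Since $u^{-1}=u^T$, Lemma \ref{lem:calc} shows that $\cG(U)$ is a group acting on the $\fg$-valued $1$-forms in $\cW^1(U)$, and that multiplication, inversion and the action are continuous.

\subsection{Morrey-Sobolev bundles and connections}
As in \cite{Sil2}, covers are finite and consist of small geodesic balls. We identify each such ball with $\R^n$ by a fixed diffeomorphism, so that mollification is defined on all of it.

A $\mathsf{W}^2\mathrm{VL}^{m,\lambda}$ \emph{bundle} is a cover $\{U_\alpha\}$ together with maps $g_{\alpha\beta}\in\cG(U_\alpha\cap U_\beta)$ satisfying $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$. A $\mathsf{W}^1\mathrm{VL}^{m,\lambda}$ \emph{connection} on it is a family of $\fg$-valued $1$-forms $A_\alpha\in\cW^1(U_\alpha)$ with $A_\beta=A_\alpha^{g_{\alpha\beta}}$. The connection is \emph{Coulomb} if $\dv A_\alpha:=-d^*A_\alpha=0$ for every $\alpha$, with respect to the metric of $M^n$.

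On a refinement $V_i\subset\subset U_{\phi(i)}$ we write $g_{ij}=g_{\phi(i)\phi(j)}$ and $A_i=A_{\phi(i)}$. \emph{Gauges} $u_i:V_i\to G$ transform $(g_{ij},A_i)$ into $(u_i^{-1}g_{ij}u_j,A_i^{u_i})$. Two bundles, or two pairs, are \emph{gauge equivalent} in a given regularity class if gauges of that class relate them on a common refinement. All regularity is understood locally. This makes no difference, since after shrinking the cover slightly it holds on the whole of each set.

We need one classical fact from topology; see for instance \cite{MW}.

\begin{proposition}\label{prop:top}
Every $C^0$ principal $G$-bundle over $M^n$ is $C^0$ isomorphic to a smooth one.
\end{proposition}

This amounts to deforming a classifying map into a smooth map. A smooth bundle is smoothly trivial over every ball, so it can be described by a smooth cocycle on any of our covers.

\section{Preparatory results}\label{sec:prep}
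\subsection{Approximation of \texorpdfstring{$G$}{G}-valued maps}
This subsection is the argument of \cite{SU,BN}. Let $U$ be a set of a cover and $\sigma\in\cG(U)$. By Poincar\'e's inequality,
\[
\fint_{B_r}\Big|\sigma-\fint_{B_r}\sigma\Big|\leq C\Big(r^{-\lambda}\int_{B_r}|d\sigma|^{2m}\Big)^{1/2m}.
\]
Thus $\sigma\in\mathrm{VMO}_{\mathrm{loc}}$, meaning that the left side tends to $0$ with $r$, locally uniformly in the centre. Continuous maps also belong to $\mathrm{VMO}_{\mathrm{loc}}$.

Let $\mathsf{B}_\epsilon(x)$ denote a geodesic ball. Every $\sigma\in\mathrm{VMO}_{\mathrm{loc}}(U;G)$ satisfies
\begin{equation}\label{eq:vmo}
\dist(\sigma_\epsilon(x),G)\leq\fint_{\mathsf{B}_\epsilon(x)}|\sigma_\epsilon(x)-\sigma(y)|\,dy\longrightarrow0\qquad\text{locally uniformly as }\epsilon\to0,
\end{equation}
because the average is at most a constant times the mean oscillation of $\sigma$ on a coordinate ball $B_{C\epsilon}(x)$.

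\begin{lemma}\label{lem:approx}
Every $\rho\in\cG(U)$ is the limit in $\cW^2(U)$ of maps $\rho^s\in C^\infty(U;G)$.
\end{lemma}
\begin{proof}
Recall that $U\cong\R^n$. By \eqref{eq:vmo} there are $\epsilon_s\to0$ with $\rho_{\epsilon_s}(B_{2s}(0))\subset G_\delta$. Take smooth maps $\kappa_s:\R^n\to B_{2s}(0)$ equal to the identity on $B_s(0)$, and put $\rho^s=\Pi\circ\rho_{\epsilon_s}\circ\kappa_s$. On any bounded set, $\rho^s=\Pi(\rho_{\epsilon_s})$ for large $s$. This converges to $\Pi(\rho)=\rho$ by Lemma \ref{lem:calc}.
\end{proof}

\subsection{Elliptic estimates in Morrey spaces}\label{sec:elliptic}
Every point of $M^n$ has harmonic coordinates \cite{DK}. In them, the Laplacian $\Delta=\dv d$ equals $\gamma^{kl}\partial_k\partial_l$, where $(\gamma^{kl})$ is the inverse metric. For the rest of Section \ref{sec:prep}, $\Omega$ denotes a ball whose closure lies in such a chart. Lengths of forms, the integrals below, and the $L^2(\Omega)$ norm $\|\cdot\|_2$ are Riemannian. For $1$-forms we write $\xi\cdot\zeta=\gamma^{kl}\xi_k\zeta_l$, with the matrix product if they are $E$-valued.

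We use the following estimate for the Dirichlet problem. It is the case of smooth coefficients in \cite{DPR}; for $\lambda=0$ and for the last assertion see \cite[Chapter 9]{GT}.

\begin{proposition}\label{prop:dirichlet}
For $f\in\mathrm{L}^{m,\lambda}(\Omega)$, the equation $\Delta z=f$ has a unique solution $z=\Delta^{-1}f$ in $\mathsf{W}^2\mathrm{L}^{m,\lambda}(\Omega)\cap W_0^{1,m}(\Omega)$, and $\|z\|_{\mathsf{W}^2\mathrm{L}^{m,\lambda}}\leq C\|f\|_{m,\lambda}$. If $f$ is smooth on $\overline\Omega$, then so is $z$.
\end{proposition}

Together with \eqref{eq:adams}, this gives a constant $C_0$ such that, for real or $E$-valued $f$,
\begin{align}
\|d\Delta^{-1}f\|_{2m,\lambda}+\|\partial^2\Delta^{-1}f\|_{m,\lambda}&\leq C_0\|f\|_{m,\lambda},\label{eq:lin}\\
[d\Delta^{-1}f]_{2m,\lambda}+[\partial^2\Delta^{-1}f]_{m,\lambda}&\leq2C_0[f]_{m,\lambda}.\label{eq:linv}
\end{align}
To obtain \eqref{eq:linv}, apply \eqref{eq:lin} to $f-f_\epsilon$ and use Lemma \ref{lem:vanish}(a); the smooth function $\Delta^{-1}f_\epsilon$ does not affect the seminorms. Note also that $\Delta^{-1}f\in W_0^{1,2}(\Omega)$, since $2m>2$.

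Next we need the Fefferman-Phong inequality \cite{Fe}. We deduce it from \eqref{eq:lin} through its known connection with the Riccati equation, for which see \cite{HMV}.

\begin{lemma}\label{lem:FP}
For $b\in\mathrm{L}^{2m,\lambda}(\Omega)$ and $v\in W_0^{1,2}(\Omega)$,
\begin{equation}\label{eq:FP}
\|bv\|_2\leq4C_0\|b\|_{2m,\lambda}\|dv\|_2.
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity, density and Fatou's lemma, we may assume that $\|b\|_{2m,\lambda}=1/(4C_0)$ and that $v\in C_c^\infty(\Omega)$ is scalar. By \eqref{eq:holder} and \eqref{eq:lin}, the map $\xi\mapsto-d\Delta^{-1}(|\xi|^2+b^2)$ sends the ball $\{\|\xi\|_{2m,\lambda}\leq1/(4C_0)\}$ of $1$-forms into itself, with Lipschitz constant $1/2$. Its fixed point solves $-\dv\xi=|\xi|^2+b^2$. Testing with $v^2$ gives
\[
\int b^2v^2=\int\big(2v\,\xi\cdot dv-|\xi|^2v^2\big)\leq\int|dv|^2.\qedhere
\]
\end{proof}

For $f\in\mathrm{L}^{m,\lambda}$, the choice $b=|f|^{1/2}$ gives $\int|f||v|\leq\|b\|_2\|bv\|_2\leq C_f\|dv\|_2$. Hence an equation $\Delta z=f$ with $z\in W^{1,2}$ and $f\in\mathrm{L}^{m,\lambda}$ may be tested with any $v\in W_0^{1,2}$. We do so below without comment.

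\subsection{Coulomb gauges and Coulomb bundles}
\subsubsection{Local Coulomb gauges}
\begin{theorem}\label{thm:gauge}
Let $A\in\cW^1(U)$ be a $\fg$-valued $1$-form. Every $x_0\in U$ has a neighbourhood $D$ on which there is $u\in\cG(D)$ with $\dv A^u=0$.
\end{theorem}
\begin{proof}
Fix a ball $\Omega\subset\subset U$ around $x_0$ as in Section \ref{sec:elliptic}. Constants $C$ depend only on $\Omega$, the metric, $m$ and $\Pi$, and $\varepsilon>0$ is chosen small in terms of them. By Lemma \ref{lem:vanish}(b), there is a ball $D\subset\Omega$ around $x_0$ such that
\[
a:=\ind_D\big(|A|+|\dv A|^{1/2}\big)\qquad\text{satisfies}\qquad\|a\|_{2m,\lambda}\leq\varepsilon,\quad[a]_{2m,\lambda}=0.
\]
For $u:\Omega\to E$, put $\Pi''(u)(du,du)=\gamma^{kl}\Pi''(u)(\partial_ku,\partial_lu)$ and
\begin{align*}
Y(u)&=\ind_D\big((\dv A)\Pi(u)+A\cdot du+\Pi(u)\,du^T\cdot A\,\Pi(u)\big),\\
R(u)&=\Pi''(u)(du,du)-\Pi'(u)Y(u).
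\end{align*}
The term $Y(u)$ is chosen so that it equals $u\dv(u^TAu)$ in $D$ when $u$ is $G$-valued. Since $\Pi$ and all its derivatives are bounded, we have pointwise
\begin{align}
|Y(u)|+|R(u)|&\leq C(a+|du|)^2,\label{eq:growth}\\
|R(u)-R(w)|&\leq C\big(b^2|u-w|+b\,|d(u-w)|\big),\qquad b:=a+|du|+|dw|.\label{eq:lip}
\end{align}

\noindent\textbf{Step 1: Solving $\Delta u=R(u)$.} The set
\[
K=\big\{u\in I+W_0^{1,2}(\Omega;E):\|du\|_{2m,\lambda}\leq\varepsilon\big\}
\]
is complete for the distance $\|d(u-w)\|_2$, by Fatou's lemma. Let $Su=I+\Delta^{-1}R(u)$. For $u\in K$, \eqref{eq:lin} and \eqref{eq:growth} give $\|dSu\|_{2m,\lambda}\leq C\varepsilon^2\leq\varepsilon$. So $S$ maps $K$ into $K$.

For $u,w\in K$, put $z=Su-Sw$ and test $\Delta z=R(u)-R(w)$ with $z$. Since $\|b\|_{2m,\lambda}\leq3\varepsilon$, \eqref{eq:lip} and \eqref{eq:FP} give
\[
\|dz\|_2^2\leq C\big(\|b(u-w)\|_2+\|d(u-w)\|_2\big)\|bz\|_2\leq C\varepsilon\|d(u-w)\|_2\|dz\|_2.
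\]
Thus $S$ is a contraction. Its fixed point $u\in K$ belongs to $\mathsf{W}^2\mathrm{L}^{m,\lambda}(\Omega)$ and solves $\Delta u=R(u)$.

\smallskip
\noindent\textbf{Step 2: The solution is $G$-valued.} Put
\[
v=u-\Pi(u),\qquad\vartheta=\min\{\dist(u,G),\delta\}.
\]
Both lie in $W_0^{1,2}$, being Lipschitz functions of $u$ that vanish at $I$. At each point either $\vartheta=|v|$ or $\vartheta=\delta$, so $|d\vartheta|\leq|dv|$ almost everywhere. As $u\in W^{2,m}\cap W^{1,2m}$, the chain rule gives $\Delta\Pi(u)=\Pi'(u)\Delta u+\Pi''(u)(du,du)$. Subtracting this from $\Delta u=R(u)$, we find
\begin{equation}\label{eq:key}
\Delta v=-\Pi'(u)\big(\Delta u+Y(u)\big).
\end{equation}

We claim that $|\langle v,\Pi'(u)X\rangle|\leq C\vartheta^2|X|$ for all $X\in E$. Where $u\in G_\delta$, the left side is zero by \eqref{eq:proj}. Elsewhere $\vartheta=\delta$, and the left side is at most $C|X|$ because $\Pi'$ has compact support. This proves the claim.

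Now test \eqref{eq:key} with $v$. The claim, \eqref{eq:growth} and \eqref{eq:FP} yield
\[
\|d\vartheta\|_2^2\leq\|dv\|_2^2\leq C\int(a+|du|)^2\vartheta^2\leq C\varepsilon^2\|d\vartheta\|_2^2.
\]
Hence $\vartheta=0$, which means that $u\in G$ almost everywhere.

\smallskip
\noindent\textbf{Step 3: The Coulomb condition.} Now $v=0$, so \eqref{eq:key} says that $\Delta u+Y(u)$ is orthogonal to $u\fg$. In $D$ we have
\[
\dv A^u=\dv(u^Tdu+u^TAu)=du^T\cdot du+u^T\big(\Delta u+Y(u)\big).
\]
The last term is therefore orthogonal to $\fg$. So is $du^T\cdot du$, since it is symmetric and $\fg$ consists of skew-symmetric matrices. But $\dv A^u$ is $\fg$-valued, so it vanishes.

\smallskip
\noindent\textbf{Step 4: The vanishing condition.} By \eqref{eq:linv}, \eqref{eq:growth}, \eqref{eq:holder} and $[a]_{2m,\lambda}=0$,
\[
[du]_{2m,\lambda}+[\partial^2u]_{m,\lambda}\leq C[du]_{2m,\lambda}^2\leq C\varepsilon[du]_{2m,\lambda}.
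\]
Both seminorms are thus zero, and $u\in\cG(\Omega)$.
\end{proof}

\subsubsection{Regularity of Coulomb bundles}
\begin{theorem}\label{thm:reg}
Let $A,A'\in\cW^1(U)$ be $\fg$-valued $1$-forms with $\dv A=\dv A'=0$. If $A'=A^h$ for some $h\in W^{1,1}_{\mathrm{loc}}(U;G)$, then $h\in\cG(U)$, and $h\in C^{0,\mu}_{\mathrm{loc}}(U)$ for every $0<\mu<1$.
\end{theorem}
\begin{proof}
The identity $dh=hA'-Ah$ shows that $dh\in\mathrm{VL}^{2m,\lambda}_{\mathrm{loc}}$. Differentiating it and using \eqref{eq:holder}, we get $h\in\cG(U)$ and $\Delta h=dh\cdot A'-A\cdot dh$. Thus
\[
|\Delta h|\leq b\,|dh|,\qquad b:=|A|+|A'|\in\mathrm{VL}^{2m,\lambda}_{\mathrm{loc}}.
\]
Fix $\Omega\subset\subset U$ as in Section \ref{sec:elliptic}. Given $B_r=B_r(x)\subset\Omega$, choose $z\in W_0^{1,2}(B_r;E)$ such that $h-z$ is harmonic in $B_r$, and extend $z$ by zero. Then $d(h-z)\perp dz$ in $L^2(B_r)$, so by \eqref{eq:FP},
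\[
\|dz\|_2^2=-\int\langle\Delta h,z\rangle\leq\|dh\|_{L^2(B_r)}\|bz\|_2\leq C\|\ind_{B_r}b\|_{2m,\lambda}\|dh\|_{L^2(B_r)}\|dz\|_2.
\]
For $\theta\leq1/2$, the interior gradient estimate for harmonic functions gives
\[
\|d(h-z)\|_{L^2(B_{\theta r})}\leq C\theta^{n/2}\|d(h-z)\|_{L^2(B_r)}\leq C\theta^{n/2}\|dh\|_{L^2(B_r)}.
\]
Consequently, with $C_1$ independent of $x$, $r$ and $\theta$,
\[
\|dh\|_{L^2(B_{\theta r})}\leq C_1\big(\theta^{n/2}+\|\ind_{B_r}b\|_{2m,\lambda}\big)\|dh\|_{L^2(B_r)}.
\]
Fix $\theta$ with $2C_1\theta^{1-\mu}\leq1$. By Lemma \ref{lem:vanish}(b), $\|\ind_{B_r}b\|_{2m,\lambda}\leq\theta^{n/2}$ for all small $r$, uniformly in $x$. The factor on the right is then at most $\theta^{n/2-1+\mu}$. Iteration gives $\int_{B_r(x)}|dh|^2=O(r^{n-2+2\mu})$, locally uniformly in $x$. By Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT}, this implies $h\in C^{0,\mu}_{\mathrm{loc}}$.
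\end{proof}

\section{Topology of bundles}\label{sec:top}
The following lemma applies mollification and projection to isomorphisms of bundles. For Theorem \ref{thm:main} it is needed only when the given gauges are continuous.

\begin{lemma}\label{lem:avg}
Let $\{h_{ij}\}$ and $\{q_{ij}\}$ be continuous cocycles on a cover $\{V_i\}$. Suppose that $q_{ij}=\sigma_i^{-1}h_{ij}\sigma_j$ with $\sigma_i\in\mathrm{VMO}_{\mathrm{loc}}(V_i;G)$. Then $q_{ij}=\tau_i^{-1}h_{ij}\tau_j$ for some continuous maps $\tau_i:V_i\to G$. If both cocycles are also of class $\cW^2$, then one can take $\tau_i\in\cG(V_i)$.
\end{lemma}
\begin{proof}
Take a partition of unity $\chi_j\in C_c^\infty(V_j)$ and define
\[
T_i=\sum_j\chi_j\,h_{ij}\,(\sigma_j)_\epsilon\,q_{ji}\qquad\text{on }V_i.
\]
These maps are continuous, and they are of class $\cW^2$ if the cocycles are. The cocycle identities give $T_i=h_{ik}T_kq_{ki}$ on $V_i\cap V_k$. In particular, $\dist(T_i(x),G)$ does not depend on $i$, so to estimate it we may assume $x\in\supp\chi_i$.

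We have $\sigma_i=h_{ij}\sigma_jq_{ji}$, and $h_{ij},q_{ji}$ are uniformly continuous near $\supp\chi_i\cap\supp\chi_j$. Hence, for almost every $y\in\mathsf{B}_\epsilon(x)$,
\[
\dist(T_i(x),G)\leq|T_i(x)-\sigma_i(y)|\leq\sum_j\chi_j(x)\,|(\sigma_j)_\epsilon(x)-\sigma_j(y)|+o(1),
\]
where $o(1)\to0$ as $\epsilon\to0$, uniformly in $x$ and $y$. Averaging over $y$ and using \eqref{eq:vmo}, we see that every $T_i$ takes values in $G_\delta$ when $\epsilon$ is small. Put $\tau_i=\Pi(T_i)$. Then $\tau_i=h_{ik}\tau_kq_{ki}$ by \eqref{eq:proj}, and the last assertion follows from Lemma \ref{lem:calc}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Step 1 proves (i), and Steps 2 and 3 prove (ii).

\smallskip
\noindent\textbf{Step 1: The Coulomb bundle.} By Theorem \ref{thm:gauge} and compactness, there are a refinement $V_i\subset\subset U_{\phi(i)}$ and gauges $u_i\in\cG(V_i)$ with $\dv A_i^{u_i}=0$. Let $P_C$ be the bundle with cocycle $h_{ij}=u_i^{-1}g_{ij}u_j$, and let $A_C=\{A_i^{u_i}\}$. Then $A_C$ is a Coulomb connection of class $\cW^1$ on $P_C$. Since $A_j^{u_j}=(A_i^{u_i})^{h_{ij}}$, Theorem \ref{thm:reg} shows that the $h_{ij}$ are continuous.

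Let $(P_C',A_C')$ be any other such Coulomb pair, associated either with $(P,A)$ or with a $W^{1,1}$ gauge transform of it. The $G$-valued $W^{1,1}_{\mathrm{loc}}$ maps form a group, so on a common refinement $W^{1,1}_{\mathrm{loc}}$ gauges carry $(P_C,A_C)$ to $(P_C',A_C')$. These gauges are continuous by Theorem \ref{thm:reg}. Hence $[P_C']_{C^0}=[P_C]_{C^0}$.

\smallskip
\noindent\textbf{Step 2: One smooth cocycle.} By Proposition \ref{prop:top}, $P_C$ is $C^0$ isomorphic to a smooth bundle $Q$, which we describe by a smooth cocycle $\{q_{\alpha\beta}\}$ on the original cover $\{U_\alpha\}$. The isomorphism is given by continuous gauges on $\{V_i\}$. So Lemma \ref{lem:avg} provides $\tau_i\in\cG(V_i)$ with
\[
q_{ij}=\tau_i^{-1}h_{ij}\tau_j=(u_i\tau_i)^{-1}g_{ij}(u_j\tau_j).
\]
By this relation and the cocycle identities, the maps $g_{\alpha\phi(i)}\,u_i\tau_i\,q_{\phi(i)\alpha}$ on the sets $U_\alpha\cap V_i$ agree on overlaps as $i$ varies. They define gauges $\rho_\alpha\in\cG(U_\alpha)$ satisfying
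\begin{equation}\label{eq:model}
g_{\alpha\beta}=\rho_\alpha\,q_{\alpha\beta}\,\rho_\beta^{-1}.
\end{equation}

\noindent\textbf{Step 3: Approximation.} By \eqref{eq:model}, the forms $\tilde A_\alpha=A_\alpha^{\rho_\alpha}$ define a $\cW^1$ connection on $Q$. Take a partition of unity $\chi_\beta\in C_c^\infty(U_\beta)$, mollify at scale $1/s$, and set
\[
\tilde A^s_\alpha=\sum_\beta\chi_\beta\,\big((\tilde A_\beta)_{1/s}\big)^{q_{\beta\alpha}}.
\]
The gauge action is affine and $\sum_\beta\chi_\beta=1$, so $\tilde A^s$ is a smooth connection on $Q$. Moreover, $\tilde A^s_\alpha\to\tilde A_\alpha$ in $\cW^1(U_\alpha)$.

By Lemma \ref{lem:approx}, choose $\rho^s_\alpha\in C^\infty(U_\alpha;G)$ converging to $\rho_\alpha$ in $\cW^2(U_\alpha)$, and define
\[
g^s_{\alpha\beta}=\rho^s_\alpha\,q_{\alpha\beta}\,(\rho^s_\beta)^{-1},\qquad
A^s_\alpha=(\tilde A^s_\alpha)^{(\rho^s_\alpha)^{-1}},\qquad
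\sigma^s_\alpha=\rho_\alpha(\rho^s_\alpha)^{-1}\in\cG(U_\alpha).
\]
The resulting pair $(P^s,A^s)$ is a smooth gauge transform of $(Q,\tilde A^s)$, so it is a smooth bundle with a smooth connection. Assertion (a) follows from \eqref{eq:model}. Finally, by Lemma \ref{lem:calc},
\begin{align*}
g^s_{\alpha\beta}&\longrightarrow\rho_\alpha q_{\alpha\beta}\rho_\beta^{-1}=g_{\alpha\beta}&&\text{in }\cW^2(U_\alpha\cap U_\beta),\\
\big((\sigma^s_\alpha)^{-1}\big)^*A^s_\alpha=(\tilde A^s_\alpha)^{\rho_\alpha^{-1}}&\longrightarrow(\tilde A_\alpha)^{\rho_\alpha^{-1}}=A_\alpha&&\text{in }\cW^1(U_\alpha).
\end{align*}
This is (b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:indep}}]
Let $P'$ be a $C^0$ bundle that is $\cW^2$ gauge equivalent to $P$. On a common refinement, $P'$ and $P_C$ are related by $\cW^2$ gauges, and these lie in $\mathrm{VMO}_{\mathrm{loc}}$. Lemma \ref{lem:avg} gives $[P']_{C^0}=[P_C]_{C^0}$. This applies to the Coulomb bundle of any other $\cW^1$ connection on $P$, and to $P$ itself if it is continuous.
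\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ad} D.~R. Adams, A note on Riesz potentials, \emph{Duke Math. J.} 42 (1975), 765--778.
\bibitem{BN} H.~Brezis and L.~Nirenberg, Degree theory and BMO. I. Compact manifolds without boundaries, \emph{Selecta Math. (N.S.)} 1 (1995), 197--263.
\bibitem{DK} D.~M. DeTurck and J.~L. Kazdan, Some regularity theorems in Riemannian geometry, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 249--260.
\bibitem{DPR} G.~Di Fazio, D.~K. Palagachev and M.~A. Ragusa, Global Morrey regularity of strong solutions to the Dirichlet problem for elliptic equations with discontinuous coefficients, \emph{J. Funct. Anal.} 166 (1999), 179--196.
\bibitem{ES} J.~Eells and J.~H. Sampson, Harmonic mappings of Riemannian manifolds, \emph{Amer. J. Math.} 86 (1964), 109--160.
\bibitem{Fe} C.~Fefferman, The uncertainty principle, \emph{Bull. Amer. Math. Soc. (N.S.)} 9 (1983), 129--206.
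\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HMV} K.~Hansson, V.~G. Maz'ya and I.~E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, \emph{Ark. Mat.} 37 (1999), 87--120.
\bibitem{Is} T.~Isobe, Topological and analytical properties of Sobolev bundles. I. The critical case, \emph{Ann. Global Anal. Geom.} 35 (2009), 277--337.
\bibitem{KL} H.~Koch and T.~Lamm, Geometric flows with rough initial data, \emph{Asian J. Math.} 16 (2012), 209--235.
\bibitem{MR} Y.~Meyer and T.~Rivi\`ere, A partial regularity result for a class of stationary Yang-Mills fields in high dimension, \emph{Rev. Mat. Iberoamericana} 19 (2003), 195--219.
\bibitem{MW} C.~M\"uller and C.~Wockel, Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group, \emph{Adv. Geom.} 9 (2009), 605--626.
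\bibitem{Ri} T.~Rivi\`ere, Interpolation spaces and energy quantization for Yang-Mills fields, \emph{Comm. Anal. Geom.} 10 (2002), 683--708.
\bibitem{Sch} A.~Schikorra, A remark on gauge transformations and the moving frame method, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 503--515.
\bibitem{SU} R.~Schoen and K.~Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, \emph{J. Differential Geom.} 18 (1983), 253--268.
\bibitem{Sh} V.~V. Shevchishin, Limit holonomy and extension properties of Sobolev and Yang-Mills bundles, \emph{J. Geom. Anal.} 12 (2002), 493--528.
\bibitem{Sil1} S.~Sil, Topology of weak $G$-bundles via Coulomb gauges in critical dimensions, arXiv:1909.07308.
\bibitem{Sil2} S.~Sil, Topology and approximation of weak $G$-bundles in the supercritical dimensions, arXiv:2402.06236.
\bibitem{TT} T.~Tao and G.~Tian, A singularity removal theorem for Yang-Mills fields in higher dimensions, \emph{J. Amer. Math. Soc.} 17 (2004), 557--593.
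\bibitem{Ta} C.~H. Taubes, Path-connected Yang-Mills moduli spaces, \emph{J. Differential Geom.} 19 (1984), 337--392.
\bibitem{Uh} K.~Uhlenbeck, Connections with $L^p$ bounds on curvature, \emph{Comm. Math. Phys.} 83 (1982), 31--42.
\bibitem{Wa} C.~Wang, Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data, \emph{Arch. Ration. Mech. Anal.} 200 (2011), 1--19.
\end{thebibliography}
\end{document}
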